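# Viscosity and weak solutions of diffusion equations with memory: equivalence under minimal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giga, Mitake and Sato proved that viscosity and distributional solutions of the Cauchy–Dirichlet problem for $\partial_t^\alpha u-\operatorname{div}(a(x)\nabla u)=f$ coincide. They assume that $a$ is symmetric, uniformly elliptic and $C^{1,1}$, and that the domain is $C^2$. We prove the equivalence locally, for sub- and supersolutions separately, and for every nonnegative nonincreasing integrable memory kernel. In the linear nondegenerate case it suffices that $a(x,t)$ and its distributional divergence be continuous. We also treat degenerate linear equations and equations of $p$-Laplace type, $1<p<\infty$. For the Cauchy–Dirichlet problem we find the sharp condition on the domain.

## 1. Known results and what is new

Viscosity solutions of equations with a Caputo derivative $\partial_t^\alpha$ were developed by Giga–Namba [GN], Topp–Yangari [TY] and Namba [N]. Distributional solutions were developed by Zacher [Z1]. To my knowledge, the best result relating the two notions is still the following.

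**Theorem (Giga–Mitake–Sato [GMS]).** *Let $\Omega$ be a bounded $C^2$ domain, and let $a\in C^{1,1}(\overline\Omega)$ be symmetric and uniformly elliptic. Let $f\in C(\overline\Omega\times[0,T])$, and let $u_0\in C(\overline\Omega)$ vanish on $\partial\Omega$. Then $u\in C(\overline\Omega\times[0,T))$ is the viscosity solution of*
$$\partial_t^\alpha u-\operatorname{div}(a(x)\nabla u)=f,\qquad u|_{\partial\Omega}=0,\qquad u(\cdot,0)=u_0$$
*if and only if it is the distributional solution.*

Their proof uses a time discretization and the uniqueness theorems of both theories, so it does not apply to subsolutions or local solutions. For the constant-coefficient equation on $\mathbb R^d$, mild solutions are also known to be viscosity solutions; see [dTQR].

More is known without memory. See Ishii [I] for degenerate linear equations with $C^{1,1}$ coefficients, [CKS] for the $L^p$ theory of uniformly parabolic equations, and [JLM, JJ, Si] for the $p$-Laplacian. The recent results [JSU, XZ] are nonlocal in space but local in time.

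We improve [GMS] as follows.

| | [GMS] | This paper |
|---|---|---|
| Objects | solutions of one boundary problem | local sub- and supersolutions |
| Kernel | $t^{-\alpha}/\Gamma(1-\alpha)$ | any nonnegative nonincreasing $k\in L^1$ |
| Elliptic coefficients | $a(x)$ symmetric, $C^{1,1}$ | $a(x,t)$ and $\operatorname{div}a$ continuous, no symmetry |
| Degenerate coefficients | not covered | any symmetric $a\ge0$ in $C^{1,1}$ |
| Nonlinear equations | not covered | $p$-Laplace type, $1<p<\infty$ |
| Domain | $C^2$ | any open set; a sharp capacity condition for the boundary problem |

We also obtain existence and uniqueness of viscosity solutions for these rough elliptic coefficients. This includes distributed-order derivatives, a case left open in [N].

The proofs start from sup-convolutions, as in [I, JJ]. Two further devices handle the low regularity: a second regularization by an $L^2$ resolvent (Section 5), and a flux evaluated at a point shifted along the gradient (Section 6).

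## 2. Setting and results

Let $\Omega\subset\mathbb R^d$ be open, $Q=\Omega\times(0,T)$, $Q^-=\Omega\times(-\infty,T)$ and $z=(x,t)$. The operators $\nabla$, $D^2$, $\operatorname{div}$ act in $x$. Matrix norms are Frobenius norms, and matrix inequalities refer to quadratic forms. A subscript $\eta$ denotes mollification. We write $U_r$ for the space-time ball of radius $r$ about a given point $z_0$.

### The time operator

Fix $\kappa\ge0$ and a nonnegative nonincreasing $k\in L^1(0,T)$. Taking $k$ right-continuous, write $k(s)=\nu((s,T])$ for a measure $\nu$ on $(0,T]$. Then $\int s\,d\nu=\|k\|_{L^1}$. Define
$$Iu(x,t)=\int\big(u(x,t)-u(x,t-s)\big)\,d\nu(s),\qquad \mathcal D=\kappa\partial_t+I .$$
Split $I=I_r+I^r$ according to $s\le r$ and $s>r$, and put $\mathcal D_r=\kappa\partial_t+I_r$. Thus $\mathcal D_T=\mathcal D$. These operators act on locally bounded functions in the sense of distributions, through
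$$\mathcal D_r^*\psi=-\kappa\psi_t+\int_{(0,r]}\big(\psi(x,t)-\psi(x,t+s)\big)\,d\nu(s).$$
If $u(\cdot,t)=u_0$ for $t<0$, Fubini's theorem gives
$$\mathcal Du=\partial_tJu\quad\text{in }Q,\qquad Ju:=\kappa(u-u_0)+k*(u-u_0),\tag{1}$$
where $*$ is convolution on $(0,t)$. The Caputo derivative corresponds to $\kappa=0$ and $k=t^{-\alpha}/\Gamma(1-\alpha)$.

### The equations

We study
$$\mathcal Du-\operatorname{div}A(z,\nabla u)+B(z,u,\nabla u)=0\quad\text{in }Q\tag{E}$$
under one of three hypotheses. For a matrix field $a$, let $a^s$ be its symmetric part and let $\beta_j=\sum_i\partial_ia_{ij}$ in distributions.

**(L)** $A=a(z)\xi$ with $a\in L^\infty_{loc}(Q)$. The fields $a^s$ and $\beta$ are continuous, and $a^s>0$. Also $B=b(z,u)\cdot\xi-f(z,u)$ with $b,f$ continuous. We put $p=2$.

**(D)** $A=a(z)\xi$ with $a=\sigma\sigma^T$. The fields $\sigma$ and $\beta$ are continuous, and Lipschitz in $x$ locally uniformly in $Q$. Also $B=-f(z,u)$ is continuous.

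**(N)** $1<p<\infty$, $0\le p_0<p$, $\mu\in[0,1]$ and $m:=\mu+|\xi|$. The functions $A,B$ are continuous, and $D_xA,D_\xi A$ exist and are continuous where $m>0$. There, with $\Lambda$ locally uniform in $(z,u)$,
$$|A|+|D_xA|+m|D_\xi A|\le\Lambda m^{p-1},\qquad D_\xi A\ge\Lambda^{-1}m^{p-2},\qquad |B|\le\Lambda(1+|\xi|)^{p_0}.$$
We call (N) *singular* if $\mu=0$ and $p\le2$. Otherwise $D_xA$ and $D_\xi A$ are continuous everywhere.

Every symmetric $a\ge0$ of class $C^{1,1}$ satisfies (D), since $\sqrt a$ is then locally Lipschitz [SV, §5.2]. In cases (L) and (N) we have, locally in $z$,
$$(A(z,\xi)-A(z,\xi'))\cdot(\xi-\xi')\ge c\,(\mu+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2.\tag{2}$$

### The two notions of solution

A *test function at $z_0$* is a $C^2$ function $\phi$ near $z_0$. In the singular case we require, in the spirit of [OS], that either $\nabla\phi(z_0)\ne0$, or $\phi=C|x-x_0|^q+\gamma(t)$ with $q>p'=p/(p-1)$.

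For a test function, $\operatorname{div}A(\cdot,\nabla\phi)$ is continuous near $z_0$. It equals $\mathcal L(z,\nabla\phi,D^2\phi)$, where
$$\mathcal L(z,\xi,X)=\begin{cases}\operatorname{tr}(a^sX)+\beta\cdot\xi&\text{in (L), (D)},\\ \operatorname{tr}D_xA+\operatorname{tr}(D_\xi A\,X)&\text{in (N)}.\end{cases}$$
For the special test functions of the singular case it is $O(|x-x_0|^{(q-1)(p-1)-1})$, so it vanishes at $x=x_0$.

**Definition.** A locally bounded upper semicontinuous $u:Q^-\to\mathbb R$ is a *viscosity subsolution* of (E) if
$$\kappa\phi_t+Iu-\operatorname{div}A(\cdot,\nabla\phi)+B(\cdot,u,\nabla\phi)\le0\quad\text{at }z_0\tag{3}$$
whenever $\phi$ is a test function at $z_0\in Q$ and $u-\phi$ has a local maximum there. At such a point $Iu(z_0)\in(-\infty,\infty]$ is well defined.

A function $u\in L^\infty_{loc}(Q^-)$ is a *weak subsolution* if $\nabla u\in L^p_{loc}(Q)$ and the left side of (E) is a nonpositive distribution. In case (D) we instead require $\sigma^T\nabla u\in L^2_{loc}(Q)$, and read $a\nabla u$ as $\sigma(\sigma^T\nabla u)$.

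Supersolutions are defined symmetrically, and a solution is both.

In [GMS, N] one writes $I\phi$ in place of $Iu$, with functions extended constantly to $t<0$. The maximum must then be understood over a cylinder containing the whole past of $z_0$. The two definitions agree, by the argument of [N, Prop. 2.5], which we recall.

At such a maximum $I\phi(z_0)\le Iu(z_0)$, which gives one implication. Conversely, let $\phi$ touch $u$ from above locally. Take smooth $\psi_n\ge u$ converging boundedly to $u$ on the cylinder, and a cutoff $\zeta\in C_c^\infty(U_r)$ equal to $1$ near $z_0$. Test with $\zeta\phi+(1-\zeta)\psi_n$ and let $n\to\infty$. This gives (3) with $I_r\phi+I^ru$ in place of $Iu$. Now let $r\to0$.

### Results

**Theorem 1 (local equivalence).** *Assume (L), (D) or (N). Let $u:Q^-\to\mathbb R$ be locally bounded and upper semicontinuous.*

*(a) If $u$ is a viscosity subsolution, it is a weak subsolution.*

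*(b) If $u$ is a weak subsolution and $u(z)=\operatorname{ess\,lim\,sup}_{z'\to z}u(z')$ for all $z\in Q$, it is a viscosity subsolution.*

*The symmetric statements hold for supersolutions. In particular, the two notions coincide for continuous functions.*

The Sobolev regularity in (a) is part of the conclusion. Supersolutions reduce to subsolutions under $u\mapsto-u$, which preserves each class of equations.

Now let $\Omega$ be bounded and let $u_0\in C_0(\Omega)$, the space of continuous functions on $\overline\Omega$ vanishing on $\partial\Omega$. Let $u\in C(\overline\Omega\times[0,T))$, extended by $u_0$ for $t<0$. For the Cauchy–Dirichlet problem (P) we use the following terms.

- $u$ is a *viscosity solution of* (P) if $u(\cdot,0)=u_0$, $u=0$ on $\partial\Omega\times(0,T)$, and $u$ is a viscosity solution of (E).
- $u$ is a *distributional solution of* (P) if, for every $T'<T$, we have $u\in L^p(0,T';W^{1,p}_0)$, $Ju\in W^{1,p'}(0,T';W^{-1,p'})$, $Ju(0)=0$ and $\partial_tJu=\operatorname{div}A-B$.

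**Theorem 2 (Cauchy–Dirichlet problem).** *Assume (L) or (N), and that $\kappa>0$ or $k(0+)=\infty$. Assume that, uniformly for $z\in Q$ and bounded $u$,*
$$A\cdot\xi\ge C^{-1}|\xi|^p-C,\qquad |A|+|B|\le C(1+|\xi|)^{p-1}.$$

*(a) Every viscosity solution of (P) is a distributional solution.*

*(b) The converse holds if the Sobolev $p$-capacity satisfies*
$$\operatorname{cap}_p(B_r(x)\setminus\Omega)>0\qquad\text{for all }x\in\partial\Omega,\ r>0.\tag{C}$$

*(c) If (C) fails with $p=2$, the converse fails for $\mathcal Du-\Delta u=f$ with $u_0=0$ and some $f\in C(\overline Q)$.*

Condition (C) is known as regularity in capacity [BW]. It holds whenever $\Omega$ is the interior of its closure.

Theorem 2 contains the theorem of [GMS]. They take $T'=T$, but this makes no difference: in their setting a distributional solution exists on $(0,T)$ and is unique on each $(0,T')$ [Z1].

**Theorem 3 (well-posedness).** *Consider $\mathcal Du-\operatorname{div}(a\nabla u)=f(z)$ under (L), with $\Omega$ bounded, $\kappa=0$ and $k(0+)=\infty$.*

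*(a) Let $u_1,u_2\in C(\overline\Omega\times[0,T))$, extended constantly to $t<0$, be a viscosity subsolution and supersolution. If $u_1\le u_2$ on the parabolic boundary, then $u_1\le u_2$ in $Q$.*

*(b) Suppose that $a,f\in C(\overline Q)$, that $a$ is uniformly elliptic, and that $|B_r(x)\setminus\Omega|\ge cr^d$ for $x\in\partial\Omega$, $0<r<1$. Then (P) has exactly one viscosity solution for each $u_0\in C_0(\Omega)$. It is also a distributional solution.*

### Sharpness of (L)

For $a\in L^\infty_{loc}$, the distribution $\operatorname{div}(a\nabla\phi)$ is continuous for all smooth $\phi$ if and only if $a^s$ and $\beta$ are continuous. To see the necessity, take $\phi=x_j$ and $\phi=x_ix_j$. So (L) asks for exactly the regularity that makes the operator in (3) continuous. It allows nowhere differentiable coefficients, such as $\operatorname{diag}(g_1(x_2,t),g_2(x_1,t))$ with arbitrary positive continuous $g_i$.

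In particular $C^{1,1}$ can be lowered to $C^1$. It cannot be lowered to $C^{0,1}$ under the usual interpretation of discontinuous equations by semicontinuous envelopes [N, Def. 2.2]. Indeed, let $E\subset\Omega=(0,1)$ and its complement both have positive measure in every interval. Put $a=2+\int_0^x(1_E-1_{E^c})$. The envelopes of $-aX-a'\xi$ are $-aX\mp|\xi|$. Hence $u=t\sin\pi x$ is a viscosity solution with the continuous right side $f=\mathcal Du-au_{xx}$. It is not a weak solution, since $a'u_x\ne0$.

## 3. Weak subsolutions are viscosity subsolutions

We use a distributional form of the standard convexity inequality for memory operators (cf. [Z2]).

**Lemma 1.** *Let $U\subset Q$ be open. Let $v$ be locally bounded on an open set containing $U-\{0\}\times[0,r]$. Suppose that $\nabla v\in L^p_{loc}(U)$, $V\in L^{p'}_{loc}(U)$, $g\in L^1_{loc}(U)$, and $\mathcal D_rv-\operatorname{div}V\le g$ in $U$. Then, for convex nondecreasing $\Phi\in C^2$ and $0\le\psi\in C_c^\infty(U)$,*
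$$\int\Phi(v)\mathcal D_r^*\psi+\int\Phi'(v)V\cdot\nabla\psi+\int\psi\,\Phi''(v)V\cdot\nabla v\le\int\psi\,\Phi'(v)g.\tag{4}$$
*In case (D) this also holds if only $W=\sigma^T\nabla v\in L^2_{loc}$ and $V=\sigma W$, with $V\cdot\nabla v$ read as $|W|^2$.*

*Proof.* Mollification commutes with $\mathcal D_r$, so $\mathcal D_rv_\eta-\operatorname{div}V_\eta\le g_\eta$ on $\operatorname{supp}\psi$. Convexity gives the pointwise inequality
$$\mathcal D_r\Phi(v_\eta)\le\Phi'(v_\eta)\mathcal D_rv_\eta.\tag{5}$$
Multiply the mollified inequality by $\psi\Phi'(v_\eta)$, integrate, and let $\eta\to0$.

In case (D), mollify first in $x$ only and apply what was just proved. Friedrichs' commutator lemma gives $\sigma^T\nabla v_\eta\to W$ in $L^2_{loc}$. Also $V_\eta-\sigma W_\eta=O(\eta)$ and $\eta\nabla v_\eta\to0$ in $L^2_{loc}$. Hence $V_\eta\cdot\nabla v_\eta\to|W|^2$ in $L^1_{loc}$, and we can pass to the limit. ∎

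Suppose in addition that $r=T$ and, for some $p_1<p$,
$$|v|\le C,\quad V\cdot\nabla v\ge C^{-1}|\nabla v|^p-C,\quad |V|\le C(1+|\nabla v|)^{p-1},\quad g\le C(1+|\nabla v|)^{p_1}.$$
Take $\Phi=\exp$ and $\psi=\zeta(x)^n\chi(t)$, with cutoffs $\zeta,\chi$ and an integer $n\ge p$. Young's inequality gives the Caccioppoli estimate
$$\int\psi|\nabla v|^p\le C_\zeta\int\chi\,dt+C\Big|\int e^v\,\mathcal D^*\psi\Big|.\tag{6}$$

**Proof of Theorem 1(b).** Suppose that (3) fails for some $\phi$ and $z_0$. We may assume that $v=u-\phi$ has a strict local maximum $0$ at $z_0$. To arrange this, add $|z-z_0|^4$ to $\phi$; for a special test function, increase $C$ and add $(t-t_0)^2$.

Fix $r$ so small that $v<0$ on $\overline U_{3r}\setminus\{z_0\}$ and the function
$$G=\mathcal D_r\phi+I^ru-\operatorname{div}A(\cdot,\nabla\phi)+B(\cdot,u,\nabla\phi)$$
satisfies $G(z_0)>2\vartheta$ for some $\vartheta>0$.

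The sets $E_\tau=\{v>-\tau\}\cap U_{3r}$ have positive measure, by the hypothesis on $u$. As $\tau\to0$ they shrink to $z_0$, and $u\to u(z_0)$ uniformly on them. Upper semicontinuity and Fatou's lemma, applied to $I^ru$, show that $G\ge2\vartheta$ on $E_\tau\subset U_r$ for small $\tau$.

With $V=A(z,\nabla u)-A(z,\nabla\phi)$ we have, in $U_{2r}$,
$$\mathcal D_rv-\operatorname{div}V\le-G+B(z,u,\nabla\phi)-B(z,u,\nabla u).$$
Moreover $V\cdot\nabla v\ge0$, and there is a constant $C_\vartheta$ such that
$$B(z,u,\nabla\phi)-B(z,u,\nabla u)\le\vartheta+C_\vartheta V\cdot\nabla v.$$
Where $|\nabla v|$ is small, this follows from the continuity of $B$. Elsewhere it follows from (2) and the growth of $B$. In case (D) it is trivial.

Apply (4) with $\Phi(v)=(v+\tau)_+^3$ and $\psi\in C_c^\infty(U_{2r})$, where $0\le\psi\le1$ and $\psi=1$ on $U_r$. On $E_\tau$ we have $\nabla\psi=0$ and $\mathcal D_r^*\psi\ge0$. Therefore
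$$\int_{E_\tau}\big(\Phi''(v)-C_\vartheta\Phi'(v)\big)V\cdot\nabla v+\vartheta\int_{E_\tau}\Phi'(v)\le0.$$
Since $v\le0$, we have $\Phi''(v)\ge(2/\tau)\Phi'(v)$. For small $\tau$ the first term is nonnegative and the second is positive, a contradiction. ∎

## 4. Sup-convolution, and Theorem 1(a) under (D)

Let $u$ be a viscosity subsolution and $U\Subset Q$. Choose $\Omega'\Subset\Omega$ and $T'<T$ with $U\Subset\Omega'\times(0,T')$. Put $Z=\overline{\Omega'}\times[-T,T']$ and $S=\sup_Z|u|$.

Take $q=2$, except in the singular case, where we fix $q>p'$. For $0<\delta\le\varepsilon$ set $\theta(e)=|e|^q/(q\varepsilon)$ and
$$w(x,t)=\max_{(y,s)\in Z}\Big\{u(y,s)-\theta(y-x)-\frac{(s-t)^2}{2\delta}\Big\}.$$
Write $\hat z=(y,s)$ for a maximizer. The function $w$ is locally Lipschitz and locally semiconvex on $\mathbb R^{d+1}$, and $w\le S$.

On $Z$ we have $u(z)\le w(z)\le u(\hat z)$, and the penalty is at most $2S$. So $\hat z\to z$ uniformly as $\varepsilon\to0$. By upper semicontinuity,
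$$w(z)\to u(z),\quad u(\hat z)\to u(z),\quad\theta(y-x)\to0\qquad\text{pointwise and boundedly on }Z.\tag{7}$$

By Alexandrov's theorem [EG, §6.4], $w$ has a second-order expansion at almost every point. If $H$ denotes its spatial Hessian, then $D^2w_\eta\to H$ a.e., and $D^2w_\eta$ is locally bounded below uniformly in $\eta$. At a point with such an expansion,
$$\xi:=\nabla w=\nabla\theta(y-x),\qquad w_t=\frac{s-t}\delta,\qquad H\ge-M,\quad M:=D^2\theta(y-x).$$
In particular $\hat z$ is a measurable function of $z$.

Either $M>0$, or we are in the singular case with $y=x$, $\xi=0$ and $M=0$. If $M>0$, put
$$X=H-H(H+2M)^{-1}H=2M-4M(H+2M)^{-1}M.$$
Since $H+2M\ge M$, we have $X\le H$ and $-2M\le X\le2M$. Completing the square gives
$$Xe\cdot e=\min_{e'}\big\{He'\cdot e'+2M(e-e')\cdot(e-e')\big\},\tag{8}$$
and the minimizer depends linearly on $e$.

**Lemma 2.** *For small $\varepsilon$ and a.e. $z\in U$,*
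$$\mathcal Dw(z)+B(\hat z,u(\hat z),\xi)\le\mathcal L(\hat z,\xi,X),\tag{9}$$
*where the right side is read as $0$ if $M=0$.*

*Proof.* For $0<\tau\le T$, use $(y,s-\tau)$ as a competitor for $w(x,t-\tau)$. This gives $w(z)-w(x,t-\tau)\le u(\hat z)-u(y,s-\tau)$. Hence $Iw(z)\le Iu(\hat z)$.

If $M=0$, apply (3) at $\hat z$ to the test function $\theta(\cdot-x)+(\cdot-t)^2/(2\delta)$.

If $M>0$, let $e'$ be the minimizer in (8). For small $(e,\tau)$,
$$\begin{aligned}u(y+e,s+\tau)&\le w(x+e',t+\tau)+\theta(y-x+e-e')+\frac{(s-t)^2}{2\delta}\\&\le u(\hat z)+\xi\cdot e+w_t\tau+\tfrac12Xe\cdot e+o(|e|^2)+O(|e||\tau|+\tau^2).\end{aligned}$$
For any $\vartheta>0$ the remainder is locally at most $\vartheta|e|^2+C_\vartheta\tau^2$. Apply (3) to the resulting polynomial and let $\vartheta\to0$. ∎

For fixed $\varepsilon$, the values of $\xi$ and $X$ lie in bounded sets independent of $\delta$. By uniform continuity we can choose $\delta=\delta(\varepsilon)$ so small that
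$$\mathcal Dw+B(\hat z,u(\hat z),\xi)\le\mathcal L((y,t),\xi,X)+\varepsilon\quad\text{a.e. in }U.\tag{10}$$
This is also possible in the singular case. There $|X|\le C|M|$ and
$$|\xi|^{p-2}|M|=C_\varepsilon|\xi|^{p-1-1/(q-1)},\tag{11}$$
with a positive exponent, so $|M|\,D_\xi A$ extends continuously to $\xi=0$.

We need one more observation. Let $F(z,\xi)$ be a continuous flux, defined for $\xi$ in a closed ball containing the values of $\nabla w$. Suppose that $\operatorname{div}F(\cdot,\nabla\phi)=\mathcal L_F(\cdot,\nabla\phi,D^2\phi)$ for smooth $\phi$, with $\mathcal L_F$ continuous and nondecreasing in the Hessian. Taking $\phi=w_\eta$ and using Fatou's lemma gives
$$\operatorname{div}F(\cdot,\nabla w)\ge\mathcal L_F(\cdot,\xi,H)\quad\text{in distributions on }U.\tag{12}$$

**Proof of Theorem 1(a) under (D).** Here $M=\varepsilon^{-1}\mathrm{Id}$ and $\xi=(y-x)/\varepsilon$. Apply (8) to corresponding columns $e$ of $\sigma(y,t)$ and $e'$ of $\sigma(x,t)$, and sum. The Lipschitz bounds on $\sigma$ and $\beta$ give
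$$\mathcal L((y,t),\xi,X)\le\mathcal L(z,\xi,H)+C\theta(y-x).$$
By (10) and (12),
$$\mathcal Dw-\operatorname{div}(a\nabla w)\le f(\hat z,u(\hat z))+\varepsilon+C\theta(y-x).$$
By (7), the right side tends boundedly a.e. to $f(z,u)$. Inequality (4), with $\Phi=\exp$ and $\psi$ the square of a cutoff, bounds $\sigma^T\nabla w$ in $L^2_{loc}(U)$. Thus $\sigma^T\nabla w\rightharpoonup\sigma^T\nabla u$ in $L^2_{loc}(U)$, and the inequality passes to the limit. ∎

## 5. Theorem 1(a) under (L)

Here the error $|\sigma(y,t)-\sigma(x,t)|^2/\varepsilon$ cannot be controlled. Instead, in the spirit of Jensen [J], we regard $w$ as a subsolution of a nearby linear equation with measurable coefficients. We then pass to the limit in resolvents.

Fix $r,\ell,\Gamma>0$ and a constant symmetric matrix $\bar a\ge2\ell$. Call an operator on $\mathbb R^{d+1}$ *admissible* if it has the form
$$Pv=\mathcal D_rv-\operatorname{tr}(\mathsf aD^2v)+\mathsf b\cdot\nabla v,$$
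with $\mathsf a,\mathsf b$ measurable, $\mathsf a$ symmetric, $|\mathsf a-\bar a|\le\ell$ and $|\mathsf b|\le\Gamma$. Let
$$\mathcal W=\{v\in L^2(\mathbb R^{d+1}):D^2v\in L^2,\ \mathcal D_rv\in L^2\}.$$
By mollification and (5), every $v\in\mathcal W$ satisfies
$$\int v_+\mathcal D_rv\ge0,\qquad\int\psi v\,\mathcal D_rv\ge\frac12\int v^2\,\mathcal D_r^*\psi\quad(0\le\psi\in C_c^\infty).\tag{13}$$

**Lemma 3.** *There is $\lambda_0>0$ such that the following hold for all $\lambda\ge\lambda_0$ and all admissible $P$.*

1. *$\lambda+P:\mathcal W\to L^2$ is bijective. Its inverse $R_\lambda$ satisfies $\|\lambda R_\lambda\|_{L^2\to L^2}\le4$, and $\lambda R_\lambda\to\mathrm{Id}$ strongly as $\lambda\to\infty$.*
2. *If the coefficients of admissible operators $P^j$ converge a.e. to those of $P$, then $R^j_\lambda\to R_\lambda$ strongly.*
3. *$R_\lambda$ preserves nonnegativity.*

*Proof.* (1) We use a perturbation argument of Cordes type. The symbol of $\mathcal D_r$ is $i\kappa\tau+\int_{(0,r]}(1-e^{-is\tau})\,d\nu(s)$, which has nonnegative real part. Let $R^0_\lambda$ be the resolvent for $\mathsf a=\bar a$, $\mathsf b=0$. By Plancherel's theorem it maps $L^2$ bijectively onto $\mathcal W$, and
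$$\|R^0_\lambda\|\le\lambda^{-1},\qquad\|\nabla R^0_\lambda\|\le C\lambda^{-1/2},\qquad\|D^2R^0_\lambda\|\le(2\ell)^{-1}.$$
Hence $\|(\lambda+P)R_\lambda^0-\mathrm{Id}\|\le\frac12+C\Gamma\lambda^{-1/2}\le\frac34$ for large $\lambda$. A Neumann series gives the inverse and its bound. On the dense subspace $\mathcal W$ we have $\lambda R_\lambda v-v=-R_\lambda Pv\to0$.

(2) Use $R^j_\lambda-R_\lambda=R^j_\lambda(P-P^j)R_\lambda$ and dominated convergence.

(3) By (2) we may replace $\mathsf a$ by a mollification, so that $\nabla\mathsf a$ is bounded. Suppose $v\in\mathcal W$ and $(\lambda+P)v\le0$. Multiply by $v_+$, integrate by parts and use (13). This gives $v_+=0$ for all $\lambda$ above a threshold depending on $\|\nabla\mathsf a\|_\infty$.

For $\max(\lambda_0,\frac45\lambda)\le\lambda'\le\lambda$, the series
$$R_{\lambda'}=\sum_{n\ge0}(\lambda-\lambda')^nR_\lambda^{n+1}$$
converges by (1). So positivity passes from $\lambda$ to $\lambda'$, and finitely many such steps reach $\lambda_0$. ∎

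**Proof of Theorem 1(a) under (L).** Fix $z_0\in Q$ and put $\bar a=a^s(z_0)\ge2\ell>0$. Choose $r$ such that $U_{4r}\Subset Q$ and $|a^s-\bar a|\le\ell$ there. By a partition of unity, it suffices to prove that $u$ is a weak subsolution in $U_r$. We use Section 4 with $U=U_{3r}$, along a sequence $\varepsilon\to0$.

*Step 1: a linear inequality.* Define $P^\varepsilon$ by
$$\mathsf a=a^s(\hat z),\qquad\mathsf b=b(\hat z,u(\hat z))-\beta(\hat z)\qquad\text{in }U_{3r},$$
and by $(\mathsf a,\mathsf b)=(\bar a,0)$ elsewhere. For small $\varepsilon$ these operators are admissible with a common $\Gamma$. By (7), their coefficients converge a.e. to those of an admissible $P$, and
$$Pv=\mathcal D_rv-\operatorname{div}(a\nabla v)+b(z,u)\cdot\nabla v\quad\text{in }U_{3r}\qquad(v\in\mathcal W).\tag{14}$$
This identity holds for smooth $v$, and extends to $\mathcal W$ by mollification.

Since $X\le H$, inequality (9) gives
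$$P^\varepsilon w\le h^\varepsilon:=f(\hat z,u(\hat z))-I^rw\quad\text{a.e. in }U_{3r}.$$
By (7), $h^\varepsilon\to h:=f(z,u)-I^ru$ boundedly a.e.

*Step 2: localization.* Take a smooth $\chi$ equal to $-S-2$ on $U_{2r}$ and to $S$ outside $U_{3r}$. Take a smooth convex $\Phi$ with $\Phi(s)=0$ for $s\le0$ and $\Phi(s)=s-1$ for $s\ge2$.

The function $v^\varepsilon=\Phi(w-\chi)$ is nonnegative, Lipschitz, semiconvex and supported in $\overline U_{3r}$. By convexity,
$$P^\varepsilon v^\varepsilon\le g^\varepsilon:=\Phi'(w-\chi)(h^\varepsilon-P^\varepsilon\chi)\quad\text{a.e. in }\mathbb R^{d+1},$$
where $g^\varepsilon=0$ outside $U_{3r}$. By (7), $v^\varepsilon$ and $g^\varepsilon$ converge in $L^2$ to limits $v\ge0$ and $g$. These satisfy $v=u+S+1$ on $U_{2r}$ and $g=h$ on $U_r$.

*Step 3: a resolvent inequality.* Fix $\varepsilon$ and put $e_\eta=(P^\varepsilon v^\varepsilon_\eta-g^\varepsilon)_+$. By semiconvexity these functions are bounded uniformly in $\eta$. They have a common compact support and tend to $0$ a.e., hence in $L^2$. Since $v^\varepsilon_\eta\in\mathcal W$, Lemma 3(3) gives
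$$v^\varepsilon_\eta\le R^\varepsilon_\lambda(\lambda v_\eta^\varepsilon+g^\varepsilon+e_\eta).$$
Let $\eta\to0$, and then $\varepsilon\to0$ using Lemma 3(1) and (2). We obtain
$$0\le v\le v^\lambda:=R_\lambda(\lambda v+g).$$
Consequently $v^\lambda\in\mathcal W$ satisfies
$$Pv^\lambda=g+\lambda(v-v^\lambda)\le g.$$
Also $v^\lambda\to v$ in $L^2$ as $\lambda\to\infty$.

*Step 4: the limit.* Multiply $Pv^\lambda\le g$ by $\zeta^2v^\lambda$, with $\zeta\in C_c^\infty(U_r)$. By (13), (14) and Young's inequality,
$$\int\zeta^2|\nabla v^\lambda|^2\le C_\zeta\big(\|v^\lambda\|_2^2+\|g\|_2^2\big).$$
Thus $\nabla u\in L^2_{loc}(U_r)$ and $\nabla v^\lambda\rightharpoonup\nabla u$ there. Passing to the limit using (14) gives
$$\mathcal D_ru-\operatorname{div}(a\nabla u)+b(z,u)\cdot\nabla u\le f(z,u)-I^ru\quad\text{in }U_r.\qquad∎$$

## 6. Theorem 1(a) under (N)

We keep the notation of Section 4. Constants do not depend on $\varepsilon$ unless indicated. Put $\rho=\varepsilon+(2qS\varepsilon)^{1/q}$, so that $|y-x|<\rho$ and $\rho\to0$.

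*Step 1: the shifted flux.* Let $Y=(\nabla\theta)^{-1}$, and regard $M=D^2\theta(Y(\xi))$ as a function of $\xi$. Then $y=x+Y(\nabla w)$, and $DY=M^{-1}$ where $M>0$. For $z\in U$ and $\xi$ in the ball $\{|Y(\xi)|<2\rho\}$, define
$$F(x,t,\xi)=A(x+Y(\xi),t,\xi).$$
Below, derivatives of $A$ are evaluated at this shifted point.

Where $M>0$, the explicit form of $\theta$ gives $|M||M^{-1}|\le C$ and $m|M^{-1}|\le C\rho$. Here we use that $\mu=0$ when $q>2$. Put $\ell=\Lambda^{-1}m^{p-2}$ and $G=D_xA\,M^{-1}$. For small $\varepsilon$,
$$|G|\le C\rho\ell\le\ell/2,\qquad|G||M|\le Cm^{p-1}.\tag{15}$$
Hence $D_\xi F=D_\xi A+G\ge0$ and $|D_\xi F|\le Cm^{p-2}$.

*Step 2: a pointwise estimate.* Where $M>0$ and $m>0$,
$$\begin{aligned}\mathcal L_F(z,\xi,H)-\mathcal L((y,t),\xi,X)&=\operatorname{tr}(GH)+\operatorname{tr}\big(D_\xi A\,H(H+2M)^{-1}H\big)\\&\ge-|G||H|+\frac{\ell|H|^2}{|H|+2|M|}.\end{aligned}$$
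If $|H|\ge2|M|$, this is nonnegative by (15). Otherwise it is at least
$$-|G||H|+\frac{\ell|H|^2}{4|M|}\ge-\frac{|G|^2|M|}{\ell}\ge-C\rho m^{p-1}.$$
Where $m=0$ and $p>2$, both $\mathcal L_F$ and $\mathcal L$ vanish. In the singular case we set $\mathcal L_F=0$ at $\xi=0$. In all cases, (10) now gives
$$\mathcal Dw-\mathcal L_F(z,\xi,H)\le g:=-B(\hat z,u(\hat z),\nabla w)+C\rho(1+|\nabla w|)^{p-1}\quad\text{a.e. in }U.$$

*Step 3: the distributional inequality.* In the nonsingular case, (12) applies to $F$ directly.

In the singular case, $F$ is continuous and belongs to $W^{1,1}_{loc}$ in $\xi$. Mollify it in $\xi$. Then $D_\xi F_\eta\ge0$, so (12) applies to $F_\eta$. Since $-1<p-2\le0$, we have $|D_\xi F_\eta|\le C|\xi|^{p-2}$ uniformly in $\eta$.

Where $\xi\ne0$, the bound $H\ge-M$ and (11) give $\operatorname{tr}(D_\xi F_\eta H)\ge-C_\varepsilon$, and $\mathcal L_{F_\eta}\to\mathcal L_F$. Where $\xi=0$, we have $H\ge0$ and $D_xF_\eta\to0$, so $\liminf\mathcal L_{F_\eta}\ge0$. Fatou's lemma therefore gives (12) for $F$ itself.

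Thus, with $V=F(z,\nabla w)=A(y,t,\nabla w)$,
$$\mathcal Dw-\operatorname{div}V\le g\ \text{ in }U,\qquad|V-A(z,\nabla w)|\le C\rho(1+|\nabla w|)^{p-1}.\tag{16}$$

*Step 4: convergence of the gradients.* We adapt the truncation argument of Boccardo and Murat [BM]. Take $\varepsilon_j\to0$, with corresponding $w_j,V_j,g_j$. By (6), $\nabla w_j$ is bounded in $L^p_{loc}(U)$. Hence $\nabla u\in L^p_{loc}(U)$ and $\nabla w_j\rightharpoonup\nabla u$.

The distribution $\pi_j=\mathcal Dw_j-\operatorname{div}V_j$ is at most $g_j$, so it is a Radon measure. For $0\le\zeta\in C_c^\infty(U)$,
$$\int\zeta\,d|\pi_j|\le2\int\zeta|g_j|-\langle\pi_j,\zeta\rangle\le C_\zeta.$$

Let $v=w_j-w_i$. Define a convex function $\Psi$ by $\Psi(0)=0$ and $\Psi'(s)=\max(-\tau,\min(s,\tau))$. Test $\pi_j-\pi_i$ with the Lipschitz function $\zeta\Psi'(v)$. By convexity,
$$\int\zeta\Psi'(v)\mathcal Dv\ge\int\Psi(v)\mathcal D^*\zeta\ge-C_\zeta\tau.$$
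The measure term and the term containing $\nabla\zeta$ are also $O(\tau)$. Using the second part of (16), we get
$$\limsup_{i,j\to\infty}\int_{\{|v|<\tau\}}\zeta\,\big(A(z,\nabla w_j)-A(z,\nabla w_i)\big)\cdot\nabla v\le C_\zeta\tau.$$

By (2) the integrand is nonnegative. It is at least some $c_R>0$ where $\zeta=1$, $|\nabla w_i|,|\nabla w_j|\le R$ and $|\nabla v|\ge1/R$. Since $v\to0$ in measure,
$$\limsup_{i,j\to\infty}\big|\{\zeta=1,\ |\nabla v|\ge1/R\}\big|\le C_\zeta\big(R^{-p}+\tau/c_R\big).$$
Let $\tau\to0$ and then $R\to\infty$. It follows that $\nabla w_j\to\nabla u$ locally in measure.

Since $p-1<p$ and $p_0<p$, Vitali's theorem gives $V_j\to A(z,\nabla u)$ and $g_j\to-B(z,u,\nabla u)$ in $L^1_{loc}(U)$. Passing to the limit in (16) completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Put $K(h)=\int_0^hk$. Let $\psi=\zeta(x)\chi(t)$, where $0\le\zeta,\chi\le1$, $\zeta\in C_c^\infty(\Omega)$, $\chi\in C_c^\infty(0,h)$ and $\|\chi'\|_{L^1}\le2$. Applying (1) to $\Phi(u)$ gives
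$$\Big|\int\Phi(u)\mathcal D^*\psi\Big|\le4|\Omega|\,(\kappa+K(h))\sup_{t\le h}|\Phi(u)|.\tag{17}$$

**(a)** By Theorem 1, $u$ is a weak solution. Fix $h<T$ and $\tau>0$. By the boundary condition, the set of $x$ with $u(x,t)\ge\tau$ for some $t\le h$ is compact in $\Omega$. Choose $\zeta=1$ near this set.

Use (4) with $C^2$ approximations of $\Phi(u)=\frac12(u-\tau)_+^2$ whose second derivatives increase to $1_{(\tau,\infty)}$. With (17) this gives
$$\int_{\{u>\tau\}}\chi\,A(z,\nabla u)\cdot\nabla u\le C+C\int_{\{u>\tau\}}\chi\,(1+|\nabla u|)^{p-1},$$
where $C$ does not depend on $\tau$ or $\chi$. Absorb the last term and let $\chi\uparrow1_{(0,h)}$. Then $(u-\tau)_+$ is bounded in $L^p(0,h;W_0^{1,p})$, uniformly in $\tau$. Hence $u_+$ belongs to this space. The same holds for $u_-$.

By (1), $\partial_tJu=\operatorname{div}A-B\in L^{p'}(0,h;W^{-1,p'})$. Finally, $Ju$ is continuous and vanishes at $t=0$.

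**(b)** By (1), $u$ is a weak solution. We show that it takes the boundary and initial values pointwise. Its extension is then continuous on $Q^-$, and Theorem 1 applies.

*Boundary values.* We use the following fact [HKM, Ch. 4]. The space $W_0^{1,p}(\Omega)$ consists of the functions in $W^{1,p}(\mathbb R^d)$ whose quasicontinuous representative vanishes quasi-everywhere outside $\Omega$.

Suppose that $v\in W^{1,p}_0(\Omega)\cap C(\overline\Omega)$ and $|v(x_0)|>c>0$ at some $x_0\in\partial\Omega$. On a small ball $B_r(x_0)$, the zero extension of $\min(|v|,c)$ is a Sobolev function taking only the values $0$ and $c$. It is therefore equal to $c$ a.e. in the ball. Its quasicontinuous representative then equals $c$ quasi-everywhere there, which contradicts (C).

So $u(\cdot,t)$ vanishes on $\partial\Omega$ for a.e. $t$, and by continuity for all $t$.

*Initial values.* If $\kappa>0$, the condition $Ju(0)=0$ says that $u(\cdot,0)=u_0$.

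Let $\kappa=0$ and $k(0+)=\infty$. Then $h=o(K(h))$ as $h\to0$, and $K(2h)\le2K(h)$. Fix $\varphi\in C_c^\infty(\Omega)$. By (6) and (17),
$$\int_0^h\!\!\int_{\operatorname{supp}\varphi}(1+|\nabla u|)^p\le CK(h).$$
The equation and Hölder's inequality now give
$$\Big|\int_\Omega Ju(h)\,\varphi\Big|=\Big|\int_0^h\!\!\int_\Omega(A\cdot\nabla\varphi+B\varphi)\Big|\le Ch^{1/p}K(h)^{1/p'}=o(K(h)).$$
On the other hand, continuity of $u$ gives $Ju(h)/K(h)\to u(\cdot,0)-u_0$ uniformly. Hence $u(\cdot,0)=u_0$.

**(c)** Suppose that $\operatorname{cap}_2(B_r(x_0)\setminus\Omega)=0$ with $x_0\in\partial\Omega$. Take $\zeta\in C_c^\infty(B_r(x_0))$ with $\zeta(x_0)=1$. By the fact quoted above, $\zeta\in H^1_0(\Omega)$. So $u=t\zeta$ is a distributional solution with $u_0=0$ and $f=(\kappa+K(t))\zeta-t\Delta\zeta$. It does not vanish at $(x_0,t)$ for $t>0$. ∎

## 8. Proof of Theorem 3

**(a)** By Theorem 1(a) and linearity, $v=u_1-u_2$ is a weak subsolution of the homogeneous equation. By Theorem 1(b), it is a viscosity subsolution.

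Let $\phi=\varepsilon/(T'-t)$ with $T'<T$. A positive supremum of $v-\phi$ over $\overline\Omega\times(-\infty,T')$ would be attained at some $z_0\in Q$. There (3) gives $Iv(z_0)\le0$, while maximality gives $Iv(z_0)\ge I\phi(z_0)>0$. Hence $v\le\phi$. Let $\varepsilon\to0$ and $T'\to T$.

**(b)** In view of (a) and Theorem 2, only existence remains. Write $L_t=-\operatorname{div}(a(\cdot,t)\nabla)$ with Dirichlet conditions, and $\|\cdot\|$ for the norm of $L^2(\Omega)$.

*Step 1: a compact invariant set.* For fixed $t$, let $S_t(\tau)$ be the affine semigroup solving $y_\tau+L_ty=f(\cdot,t)$. Consider all functions
$$S_{t_1}(\tau_1)\cdots S_{t_n}(\tau_n)u_0.$$
They are time slices of solutions of ordinary parabolic equations with measurable coefficients. These equations have common ellipticity constants and uniformly bounded right sides.

We use the De Giorgi–Nash–Moser estimates up to the boundary [LSU, Ch. III, §§7–10]. Under our density condition, for a fixed initial value in $C_c^\infty(\Omega)$, such slices vanish on $\partial\Omega$ and are bounded in some $C^\gamma(\overline\Omega)$. The bound is uniform in time, because Poincaré's inequality bounds their $L^2$ norms.

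Approximating $u_0$ uniformly and using the maximum principle, we see that our family is relatively compact in $C_0(\Omega)$. Its closed convex hull $\mathcal K$ is compact, so the uniform and $L^2$ topologies agree on it. It is invariant under every $S_t(\tau)$. For $N>0$ it is therefore invariant under
$$v\mapsto(N+L_t)^{-1}(Nv+f(t))=\int_0^\infty Ne^{-N\tau}S_t(\tau)v\,d\tau.$$

*Step 2: approximate solutions.* For small $r$, put $N=k(r)$ and $u_r(t)=u_0$ for $t\le0$. Solve $I^ru_r+L_tu_r=f$ on $(0,T]$ in steps of length $r$ by
$$u_r(t)=(N+L_t)^{-1}\Big(\int_{(r,T]}u_r(t-s)\,d\nu(s)+f(t)\Big).$$
By induction, $u_r$ is Borel measurable and $u_r(t)\in\mathcal K$.

Testing with $u_r-\varphi$, where $\varphi\in C_c^\infty(\Omega)$, gives
$$I^r\|u_r-\varphi\|^2+c\|\nabla(u_r-\varphi)\|^2\le C_\varphi\quad\text{on }(0,T].\tag{18}$$
Every bounded function $y(t)$ satisfies $|\int_0^TI^ry\,dt|\le2\|k\|_{L^1}\sup|y|$. So $\nabla u_r$ is bounded in $L^2(Q)$.

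*Step 3: continuity at $t=0$.* Let $r\le h$ with $h$ small. Put $y=\|u_r-\varphi\|^2$ and $\bar y=\sup_{t\le h}y$. For $0<t\le h$, (18) gives
$$Ny(t)\le(N-k(h))\bar y+k(h)y(0)+C_\varphi.$$
Hence $\bar y\le\|u_0-\varphi\|^2+C_\varphi/k(h)$. Since $\varphi$ is arbitrary and $k(0+)=\infty$, there is a function $\omega$ with $\omega(0+)=0$ such that
$$\|u_r(t)-u_0\|\le\omega(h)\qquad\text{for }r,t\le h.$$
Enlarge $\omega$ so that it is also a modulus of continuity for $a$ and $f$.

*Step 4: continuity at later times.* Let $0<r,h'\le h$ and $v(t)=u_r(t+h')-u_r(t)$. Subtract the two equations and test with $v$. On $(0,T-h']$ this gives
$$I^r\|v\|^2+c\|v\|^2\le C\omega(h)^2\big(1+\|\nabla u_r\|^2\big).$$
Add $C_1\omega(h)^2$ times (18) with $\varphi=0$, where $C_1$ is large. The function $y=\|v\|^2+C_1\omega(h)^2\|u_r\|^2$ then satisfies $I^ry+cy\le C\omega(h)^2$. Thus
$$(N+c)\,y(t)\le N\sup y+C\omega(h)^2\qquad(0<t\le T-h').$$
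For $t\le0$, Step 3 gives $y\le C\omega(h)^2$. It follows that $\sup y\le C\omega(h)^2$, with $C$ independent of $r$.

*Step 5: the limit.* By Step 4 and the compactness of $\mathcal K$, the Arzelà–Ascoli argument gives a sequence $r\to0$ along which $u_r$ converges uniformly. The limit is a continuous map $u:[0,T]\to\mathcal K$ with $u(0)=u_0$. So $u\in C(\overline Q)$, and $u$ vanishes on the lateral boundary. The gradient bound of Step 2 shows that $u$ is a weak solution. By Theorem 1(b), it is a viscosity solution of (P). ∎
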